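\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\jj}{\mathfrak j}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ddiv}{div}

\title[Plurigenera of foliations in higher dimension]{Invariance of plurigenera for foliations in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X_t,\F_t)_{t\in\Delta}$ be a smooth projective family, of any dimension, of foliations by curves of general type with canonical singularities. We prove that $h^0(X_t,aK_{X_t}+bK_{\F_t})$ is independent of $t$ for all $a\ge 1$ and $b\ge 0$. In higher rank, the same holds near any fibre of general type which admits a minimal model. For $a=0$ the statement is false: from dimension three on, all the large plurigenera of a regular foliation of general type can jump, and the Kodaira dimension of a canonical foliation is not a deformation invariant.
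\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the form that invariance of plurigenera takes for foliations on varieties of dimension greater than two.

Siu \cite{siu98,siu02} proved that the plurigenera $h^0(X_t,mK_{X_t})$ are constant in a smooth projective family. For foliations with reduced singularities on surfaces, there are two counterparts of this result. Brunella \cite{brunella01} showed that the Kodaira dimension $\kappa(\F_t)$ is constant. Cascini and Floris \cite{CF} showed that $h^0(X_t,mK_{\F_t})$ is constant for large $m$, although it may jump for small $m$. Versions for pairs are due to Liu \cite{liu17} and Chen \cite{chen21}. All these proofs rest on the classification of foliated surfaces, or on an explicit description of the Zariski decomposition of $K_\F$.

We will see that neither theorem survives in dimension three, and that invariance is restored by adding a single copy of $K_X$. Consider the \emph{mixed plurigenera}
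$$P_{a,b}(X,\F)=h^0(X,aK_X+bK_\F).$$
Divisors of this form were used by Pereira and Svaldi \cite{PS19} to bound the degree of first integrals, and by Spicer and Svaldi \cite{SS23} to prove boundedness results for foliated surfaces. Our main result is the following (see Section \ref{s_prelim} for the definitions):

\begin{teo}\label{t_main}
Let $(X_t,\F_t)_{t\in\Delta}$ be a family of foliations such that $\F_0$ is of general type and has canonical singularities. Assume that one of the following holds:
\begin{enumerate}
\item $\F_0$ has rank one;
\item $\F_0$ is algebraically integrable;
\item $\dim X_0\le 3$; or, more generally,
\item $\F_0$ admits a minimal model.
\end{enumerate}
Then, for all integers $a\ge 1$ and $b\ge 0$, every section of $aK_{X_0}+bK_{\F_0}$ extends to a neighbourhood of $X_0$. In particular, $P_{a,b}(X_t,\F_t)$ is constant near $t=0$.

Without any of the assumptions $(1)$--$(4)$, there is a constant $c>0$, depending only on $(X_0,\F_0)$, such that the conclusion holds whenever $b\le ca$.
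\end{teo}

The integers $a$ and $b$ need not be large or divisible, and $aK_{X_0}+bK_{\F_0}$ need not be big. For foliations by curves, we obtain:

\begin{cor}\label{c_main}
Let $(X_t,\F_t)_{t\in\Delta}$ be a family of foliations of rank one with canonical singularities, on varieties of any dimension. If one of the $\F_t$ is of general type then, for all $a\ge 1$ and $b\ge 0$, the number $P_{a,b}(X_t,\F_t)$ is the same for every $t\in\Delta$.
\end{cor}

Neither the condition $a\ge 1$ nor the general type assumption can be dropped:

\begin{teo}\label{t_ex}
Let $r\ge 1$ and $q\ge 2$. There exist families of foliations with canonical singularities of each of the following kinds.
\begin{enumerate}
\item The $\F_t$ have rank $r$ and corank $q$ and, for all $m\ge 1$ and $t\ne 0$,
$$h^0(X_0,mK_{\F_0})=m+1\qquad\text{and}\qquad h^0(X_t,mK_{\F_t})=1.$$
Thus $\kappa(\F_0)=1$ and $\kappa(\F_t)=0$.
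\item The $\F_t$ have rank $r$ and corank $q$, they are induced by smooth morphisms, and $K_{\F_t}$ is nef and big. There is a polynomial $Q$ of degree $r+q-2$ such that, for each $t\neq 0$ and all sufficiently large $m$,
$$h^0(X_0,mK_{\F_0})-h^0(X_t,mK_{\F_t})=Q(m)>0.$$
\item The $\F_t$ are regular of rank one, and $P_{a,b}(X_0,\F_0)>P_{a,b}(X_t,\F_t)$ for all $b>3a>0$ and $t\ne 0$.
\end{enumerate}
\end{teo}

Taking $r=1$ and $q=2$, we see that the theorems of Brunella and of Cascini and Floris both fail on threefolds. Two questions are left open. For foliations of higher rank which are not algebraically integrable, in dimension at least four, we reach the full range of $(a,b)$ only under assumption (4). Also, we do not decide whether the large plurigenera $h^0(X_t,mK_{\F_t})$ are invariant in corank one.

The proof of Theorem \ref{t_main} ends, as those of Siu and P\u aun \cite{paun07} do, with the Ohsawa--Takegoshi theorem. Their induction, which produces the required metric, adds one copy of $K_X$ at a time and cannot be used to add $K_\F$. We replace it by a construction with Wronskians along the leaves. Such determinants are classical, and they appear in foliation theory in \cite{pereira01,etesse21}. Their use here is that they commute with restriction to a fibre. The minimal model is needed only on the central fibre, to check that a given section is square integrable. No form of abundance is used; this matters, since a nef and big $K_\F$ need not have a canonical model, even as an algebraic space \cite{CMS26}.

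\section{Preliminary results}\label{s_prelim}

All varieties are defined over $\C$, and we follow the terminology of \cite{KM98}. A pair $(W,\Xi)$ is called \emph{klt} if all its discrepancies are greater than $-1$; we do \emph{not} require the $\Q$-divisor $\Xi$ to be effective. If $W$ is smooth and projective, this property is preserved by decreasing $\Xi$ and by adding a small multiple of a given divisor. By Kodaira's lemma and Bertini's theorem, it is also preserved by adding a suitable effective representative of a given nef and big $\Q$-divisor.

\subsection{Foliations and their families}
A \emph{foliation} $\F$ of rank $r$ on a normal variety $X$ of dimension $n$ is a saturated subsheaf $T_\F\subseteq T_X$ of rank $r\ge 1$, closed under the Lie bracket. Its \emph{corank} is $n-r$, and $K_\F=-\det T_\F$. It is \emph{algebraically integrable} if it is the foliation by fibres of a dominant rational map. If $Y$ is birational to $X$, we write $\F_Y$ for the induced foliation. If $K_\F$ is $\Q$-Cartier and $\mu\colon Y\to X$ is a birational morphism, the discrepancies are defined by
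$$K_{\F_Y}=\mu^*K_\F+\sum a(E,\F)E.$$
We say that $\F$ has \emph{canonical singularities} if $a(E,\F)\ge 0$ for every prime divisor $E$ over $X$. On a projective variety, such a foliation has Kodaira dimension $\kappa(\F)=\kappa(K_\F)$, and it is of \emph{general type} if $K_\F$ is big.

Assume that $X$ and $Y$ are smooth, and let $\xi\colon\Omega^r_X\to\OO_X(K_\F)$ be the restriction of forms to $T_\F$. After trivialising $K_\F$ locally on $X$, the rational functions
$$\xi(df_1\wedge\dots\wedge df_r),\qquad f_1,\dots,f_r\in\OO_Y,$$
generate a fractional ideal sheaf $\jj_Y$ on $Y$. Since $\Omega_Y^r\to\OO_Y(K_{\F_Y})$ is surjective in codimension one,
\begin{equation}\label{e_discr}
\ord_E\jj_Y=-a(E,\F)\qquad\text{for every prime divisor }E\subseteq Y.
\end{equation}
In particular, regular foliations are canonical. If $T_\F=T_X$, then $\jj_Y=\OO_Y(K_{Y/X})$.

\begin{defi}
A \emph{family of foliations} $(X_t,\F_t)_{t\in\Delta}$ consists of a smooth projective morphism $\pi\colon\X\to\Delta$ onto the disc, with connected fibres $X_t$, and a foliation $T_\F\subseteq T_{\X/\Delta}$ whose singular locus $\Sing\F$ meets each fibre in a subset of codimension at least two. We denote by $\F_t$ the induced foliation on $X_t$.
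\end{defi}

The condition on $\Sing\F$, which is also imposed in \cite{brunella01,CF}, gives $K_\F|_{X_t}=K_{\F_t}$.

Let $L$ be a line bundle on $\X$. A section of $L|_{X_0}$ is \emph{liftable} if it extends to a neighbourhood of $X_0$. The liftable sections form a vector space, whose dimension is the rank of $\pi_*L$. By semicontinuity, this dimension is at most $h^0(X_t,L)$ for every $t\in\Delta$; and if all the sections are liftable, then $h^0(X_t,L)$ is constant near $0$.

We use the Ohsawa--Takegoshi theorem in the following form.

\begin{teo}[\cite{siu02,paun07}]\label{t_OT}
Let $L$ be a line bundle on $\X$ such that $L\sim_\Q G+C$, where $C$ is $\pi$-ample and $G\ge 0$ is a $\Q$-divisor whose support does not contain $X_0$. If $s\in H^0(X_0,K_{X_0}+L)$ is non-zero and $(X_0,G|_{X_0}-\ddiv s)$ is klt, then $s$ is liftable.
\end{teo}

Indeed, over a smaller disc, $G$ and $C$ define a singular metric on $L$ with semipositive curvature, and the klt condition says that $s$ is square integrable for it.

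\subsection{Minimal models}
The following weak notion is enough for us.

\begin{defi}\label{d_min}
Let $\F$ be a foliation with canonical singularities on a smooth projective variety $X$. A \emph{minimal model} of $\F$ is a $\Q$-factorial klt projective variety $Y$, birational to $X$, such that $K_{\F_Y}$ is nef and $a(E,\F_Y)\ge 0$ for every prime divisor $E\subseteq X$.
\end{defi}

Discrepancies do not decrease along a foliated minimal model program. Hence the last condition holds if $Y$ is the output of such a program, started from $X$ or from a model which dominates $X$.

\begin{prop}\label{p_min}
Let $\F$ be a foliation of general type with canonical singularities on a smooth projective variety $X$. If $\F$ has rank one, or is algebraically integrable, or if $\dim X\le 3$, then $\F$ admits a minimal model.
\end{prop}

\begin{proof}
In rank one, this is McQuillan's minimal model theorem \cite{mcq24}. It states that a foliation by curves with canonical singularities, on a smooth Deligne--Mumford stack with projective coarse space, is transformed by finitely many contractions and flips into a foliation of the same kind, which either has nef canonical class or is a Mori fibre space. The second case is excluded, as $K_\F$ is big. The coarse space of the output has quotient singularities, so it is $\Q$-factorial and klt.

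Assume that $\F$ is algebraically integrable. On a smooth model $X'\to X$, it is induced by a morphism $X'\to B$ with connected fibres. The big divisor $K_{\F_{X'}}$ restricts to the canonical divisor of the general fibre, so this fibre has a canonical model \cite{BCHM}. The moduli stack of stable varieties is proper \cite{kollar23}. Hence there are a smooth projective variety $B'$, with $\C(B')/\C(B)$ Galois of group $G$, and a $G$-equivariant stable family $g\colon Y'\to B'$ whose generic fibre is the base change of that canonical model. The variety $Y'$ is klt \cite[Chapt.~4]{kollar23}. The foliation $\F'$ induced by $g$ has canonical divisor $K_{Y'/B'}$, which is nef by \cite{fujino18}.

The foliation $\F'$ is canonical. Indeed, if a divisor $E$ over $Y'$ dominates $B'$, then $a(E,\F')$ is a discrepancy of the generic fibre. Otherwise, after blowing up $B'$ and pulling back the family, $E$ dominates a smooth divisor $P\subseteq B'$. Then $a(E,\F')=a(E,Y',g^*P)+1\ge 0$, as $(Y',g^*P)$ is log canonical.

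Every divisor over $Y'$ which ramifies over $Y'/G$ is vertical over $B'$, hence invariant. By the foliated Riemann--Hurwitz formula \cite[\S 2]{CS26}, the induced foliation on $Y'/G$ is canonical and has nef canonical divisor. With its branch divisor, $Y'/G$ is a klt pair. Any small $\Q$-factorialisation of it is a minimal model of $\F$.

In dimension at most three, only rank two on a threefold remains. By \cite{cano04}, $\F$ has simple singularities on a smooth model $X'\to X$. By \cite{CS21}, the minimal model program for such a foliation with pseudo-effective canonical divisor ends with a $\Q$-factorial klt threefold $Y$ such that $K_{\F_Y}$ is nef.
\end{proof}

\begin{lem}\label{l_klt}
Let $X$, $\F$ and $Y$ be as in Definition \ref{d_min}. Let $p\colon W\to X$ and $p'\colon W\to Y$ be a common resolution, and let $E=p^*K_\F-p'^*K_{\F_Y}$. Then $p_*E\ge 0$. Moreover, for all $a\ge1$, $b\ge 0$ and $D\in|aK_X+bK_\F|$, the pair $(W,\Xi)$ is klt, where
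\begin{equation}\label{e_Xi}
\Xi=\tfrac1a(bE-p^*D)-K_{W/X}.
\end{equation}
\end{lem}

\begin{proof}
The coefficients of $p_*E$ are the discrepancies in Definition \ref{d_min}, so $p_*E\geq 0$. Since $X$ is smooth and $\F$ is canonical, the divisor
$$D_W=p^*D+aK_{W/X}+b(K_{\F_W}-p^*K_\F)\sim aK_W+bK_{\F_W}$$
is effective. Let $D_Y=p'_*D_W\ge 0$. We also have
$$D_W=p'^*D_Y+aK_{W/Y}+b(K_{\F_W}-p'^*K_{\F_Y}).$$
Comparing the two expressions gives $\Xi=-K_{W/Y}-\frac1a p'^*D_Y\le -K_{W/Y}$. As $Y$ is klt, so is $(W,\Xi)$.
\end{proof}

\section{Proof of the main results}

Up to the end of \S\ref{s_gt}, we fix a family of foliations of rank $r$ on varieties of dimension $n$, such that $\F_0$ has canonical singularities. We write $X=X_0$ and $K=K_{\X/\Delta}$, and we use the same symbol for a line bundle on $\X$ and for its restriction to $X$. We also fix a $\pi$-very ample line bundle $A$ such that $H=K+A$ is ample on $X$.

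If $U$ and $V$ are spaces of sections of line bundles on $X$, then $UV$ denotes the span of the products $uv$. Recall that $U^k$ is spanned by the powers $u^k$, with $u\in U$.

\subsection{Jacobians and Wronskians}
For $s_0,\dots,s_r\in H^0(X,L)$, we define
$$J_\F(s_0,\dots,s_r)=s_0^{r+1}\,\xi\Big(d\frac{s_1}{s_0}\wedge\dots\wedge d\frac{s_r}{s_0}\Big)\in H^0(X,K_\F+(r+1)L).$$
At a regular point of $\F_0$, this is the determinant of the $1$-jets of the $s_i$ along the leaf. Thus it is holomorphic, multilinear and alternating. For a subspace $U\subseteq H^0(X,L)$, let $J_\F(U)$ be the span of the Jacobians of elements of $U$. Since $J_\F(us_0,\dots,us_r)=u^{r+1}J_\F(s_0,\dots,s_r)$, we have
\begin{equation}\label{e_JUV}
J_\F(UV)\supseteq U^{r+1}J_\F(V).
\end{equation}
We write $J_X$ for the same operation for the foliation $T_{\X/\Delta}$, which has rank $n$.

Fix a line bundle $M$ on $\X$ and a non-zero subspace $S\subseteq H^0(X,M)$.

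\begin{defi}
Let $\lambda\ge 0$ be a rational number, let $L$ be a line bundle on $\X$ and let $U\subseteq H^0(X,L)$ be a subspace. We say that $(\lambda,U)$ is \emph{admissible} if all the sections in $S^{k\lambda}U^k$ are liftable, for some positive integer $k$ such that $k\lambda\in\mathbb Z$.
\end{defi}

The condition then holds for all the multiples of $k$. Hence we have the following rules, the last of which comes from Serre vanishing.
\begin{enumerate}
\item[(A1)] If $(\lambda,U)$ is admissible and $U'\subseteq U$, then $(\lambda,U')$ is admissible.
\item[(A2)] If $(\lambda,U)$ and $(\lambda',U')$ are admissible, then so is $(\lambda+\lambda',UU')$.
\item[(A3)] If $(d\lambda,SU^d)$ is admissible, then so is $(\lambda+\frac1d,U)$.
\item[(A4)] The pair $(0,H^0(X,cA))$ is admissible for every integer $c\ge 0$.
\end{enumerate}

The next lemma is the key to the proof.

\begin{lem}\label{l_wronskian}
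If $(\lambda,U)$ is admissible, then so are $((r+1)\lambda,J_\F(U))$ and $((n+1)\lambda,J_X(U))$.
\end{lem}

\begin{proof}
The second assertion is the first one for $T_{\X/\Delta}$, so we only consider $J=J_\F$. We may assume that $J(U)\neq 0$. Choose $k$ such that $S^{k\lambda}U^k$ consists of liftable sections, and let
$$L'=k\lambda M+kL,\qquad N=\binom{k+r}{r},\qquad w=\binom{k+r}{r+1}=\frac{kN}{r+1}.$$

\smallskip
\noindent\textbf{Step 1.} We first define the Wronskian of $N$ sections $\tau_1,\dots,\tau_N$ of $L'$ on a neighbourhood of $X$. Away from $\Sing\F$, choose a local trivialisation of $L'$ and local coordinates $(x,y,t)$ such that $T_\F$ is spanned by $\partial_{x_1},\dots,\partial_{x_r}$. Let
$$\operatorname{Wr}(\tau_1,\dots,\tau_N)=\det\big(\partial_x^\beta\tau_j\big)_{|\beta|\le k,\ 1\le j\le N}.$$
A change of these choices multiplies the matrix by a block triangular matrix, whose diagonal blocks are the transition matrices of $L'\otimes\operatorname{Sym}^iT_\F^*$ for $0\le i\le k$. Therefore the Wronskian is a section of $NL'+wK_\F$. It extends across $\Sing\F$ by Hartogs' theorem. Since the leaves lie in the fibres of $\pi$, its restriction to $X$ is the Wronskian of the $\tau_j|_X$ with respect to $\F_0$. Thus, a Wronskian of liftable sections is liftable.

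\smallskip
\noindent\textbf{Step 2.} Take $0\neq\sigma\in S$ and $s_0,\dots,s_r\in U$ with $J(s_0,\dots,s_r)\ne 0$. Consider the $N$ liftable sections
$$\sigma^{k\lambda}s_0^{\alpha_0}\cdots s_r^{\alpha_r},\qquad \alpha_0+\dots+\alpha_r=k.$$
Near a general point of $X$, we may trivialise $L'$ by $\sigma^{k\lambda}s_0^k$ and take $x_i=s_i/s_0$ as coordinates along the leaves. The sections become the monomials $x^\beta$ with $|\beta|\le k$, whose Wronskian is $\pm\prod\beta!$. Hence the Wronskian of our sections is a non-zero constant times
$$\sigma^{Nk\lambda}J(s_0,\dots,s_r)^w,$$
and this section is liftable. Note that $Nk\lambda=w(r+1)\lambda$.

\smallskip
\noindent\textbf{Step 3.} It remains to show that the powers $J(s_0,\dots,s_r)^w$ span $J(U)^w$. Let $\ell$ be a linear form on $J(U)^w$ which vanishes on all of them. We may write $\ell$ as a linear combination of evaluations at regular points $z_i$ of $\F_0$, in local trivialisations. The value of $J$ at $z_i$ is the determinant of $r+1$ linear forms on $U$, so it is a decomposable vector $\phi_i\in\bigwedge^{r+1}U^*$. The pull-back of $\ell$ to $\operatorname{Sym}^w\bigwedge^{r+1}U$ is then a polynomial
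$$\Phi=\sum c_i\phi_i^w$$
on $\bigwedge^{r+1}U$, which vanishes on all decomposable vectors.

Up to scalars, the $w$-th powers of the non-zero decomposable vectors of $\bigwedge^{r+1}U^*$ form the orbit of a highest weight vector. Hence they span an irreducible $\operatorname{GL}(U)$-module. The elements of this module which vanish on all decomposable vectors form a proper submodule, which must be zero. Thus $\Phi=0$ and $\ell=0$.
\end{proof}

\subsection{Canonical singularities}
Jacobians vanish along $\Sing\F_0$. We now show that this loss is compensated by an arbitrarily small multiple of the relative canonical divisor of a suitable blow-up. If $v$ is a divisorial valuation of $\C(X)$, we write $v(\cdot)$ for the order of a divisor, and for the minimal order of a fractional ideal or of a space of sections.

\begin{lem}\label{l_model}
For every integer $b\ge 0$, there is a birational morphism $\mu\colon Y\to X$ from a smooth projective variety such that
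$$b\,v(\jj_Y)\le v(K_{Y/X})$$
for every divisorial valuation $v$.
\end{lem}

\begin{proof}
Let $Y_0=X$. Inductively, choose a birational morphism $Y_{i+1}\to Y_i$ from a smooth projective variety such that $\jj_{Y_i}\OO_{Y_{i+1}}=\OO_{Y_{i+1}}(-D_i)$ for a divisor $D_i$.

Let $g$ be the determinant of a local Jacobian matrix of $Y_{i+1}\to Y_i$. Up to sign, each minor of the inverse matrix is a complementary minor divided by $g$. Hence $g\,\Omega^r_{Y_{i+1}}$ lies in the subsheaf generated by the forms pulled back from $Y_i$, and so
$$g\,\jj_{Y_{i+1}}\subseteq\OO_{Y_{i+1}}(-D_i).$$
Since $\F_0$ is canonical, \eqref{e_discr} shows that $\jj_{Y_{i+1}}$ has non-positive order along every prime divisor of $Y_{i+1}$. It follows that $D_i\le K_{Y_{i+1}/Y_i}$.

Let $Y=Y_b$. For $0\le i<b$ we have $\jj_{Y_i}\OO_Y\subseteq\jj_Y$, and therefore
$$v(\jj_Y)\le v(D_i)\le v(K_{Y_{i+1}/Y_i}).$$
Summing over $i$ gives the result.
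\end{proof}

\begin{prop}\label{p_lift}
Let $M=aK+bK_\F+cA$, where $a\ge 1$ and $b,c\ge 0$ are integers, and assume that $S=H^0(X,M)$ is non-zero. Then there are an integer $l>0$ and a non-zero section $u\in H^0(X,lA)$ with the following property. For every positive integer $\lambda$ and every sufficiently divisible $k$, all the sections in $S^{k\lambda}u^k$ are liftable.
\end{prop}

\begin{proof}
Let $\mu\colon Y\to X$ be as in Lemma \ref{l_model}. Write $\mu^*(l_1A)\sim B+B'$, with $B$ very ample and $B'$ effective, and let $V\subseteq H^0(X,l_1A)$ be the subspace corresponding to $|B|+B'$.

Given a divisorial valuation $v$, choose $s_0\in V$ whose divisor in $|B|$ does not contain the centre of $v$ on $Y$. Then $v(s_0)=v(V)$. The forms $d(s/s_0)$, with $s\in V$, generate $\Omega^1_Y$ at the generic point of that centre. Hence
\begin{align*}
v(J_\F(V))&\le (r+1)v(V)+v(\jj_Y),\\
v(J_X(V))&\le(n+1)v(V)-v(K_{Y/X}).
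\end{align*}
Let $d=a(n+1)+b(r+1)$, let $M'=M+dl_1A$, and let
$$T=J_X(V)^a\,J_\F(V)^b\,H^0(X,cA)\subseteq H^0(X,M').$$
Since $a\ge 1$ and $K_{Y/X}\ge 0$, the choice of $Y$ gives
$$v(T)\le d\,v(V)\le v(SV^d)\qquad\text{for all }v.$$

Thus, the base ideals $\mathfrak a$ of $T$ and $\mathfrak b$ of $T+SV^d$ have the same integral closure. Consequently $\mathfrak a\mathfrak b^e=\mathfrak b^{e+1}$ for some $e$, and the multiplication map
$$T\otimes_\C\mathfrak b^e\longrightarrow\mathfrak b^{e+1}\otimes\OO_X(M')$$
is a surjection of sheaves. Let $U=H^0(X,\mathfrak b^e\otimes\OO_X(l_2A))$ with $l_2$ large. Then $U\neq 0$ and, by Serre vanishing,
\begin{equation}\label{e_absorb}
TU=H^0\big(X,\mathfrak b^{e+1}\otimes\OO_X(M'+l_2A)\big)\supseteq SV^dU.
\end{equation}

Assume now that $(\lambda,UV)$ is admissible for some $\lambda\geq 0$. By Lemma \ref{l_wronskian}, (A2) and (A4), so is
$$\big(d\lambda,\ J_X(UV)^a\,J_\F(UV)^b\,H^0(X,cA)\big).$$
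This space of sections contains $U^dT$ by \eqref{e_JUV}, and hence it contains $S(UV)^d$ by \eqref{e_absorb}. By (A1) and (A3), the pair $(\lambda+\frac 1d,UV)$ is admissible.

Since $(0,UV)$ is admissible by (A4), it follows that $(\lambda,UV)$ is admissible for every positive integer $\lambda$. We may take $l=l_1+l_2$ and any non-zero $u\in UV$.
\end{proof}

\subsection{Foliations of general type}\label{s_gt}
We use bigness to remove the auxiliary section $u$.

\begin{lem}\label{l_big}
Let $L=\alpha K+\beta K_\F$, where $\alpha,\beta\ge 0$ are integers, and assume that $L$ is big on $X$. Then $L$ is big on every fibre. Moreover, $L\sim_\Q\delta A+R$ on $\X$, for some rational $\delta>0$ and some $\Q$-divisor $R\ge 0$ whose support does not contain $X$.
\end{lem}

\begin{proof}
Choose a rational $\gamma>0$ such that $L-\gamma A$ is big on $X$. Let $\varepsilon>0$ be rational and let $M=m(L+\varepsilon H)$, with $m$ sufficiently divisible. Then $S=H^0(X,M)$ contains $\sigma H^0(X,m\gamma A)$ for some non-zero section $\sigma$, and the section ring of $m\gamma A$ is generated in degree one. By Proposition \ref{p_lift}, for every $t\in\Delta$, every $\lambda$ and every sufficiently divisible $k$, we have
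$$h^0(X_t,k(\lambda M+lA))\ge\dim S^{k\lambda}\ge h^0(X,k\lambda m\gamma A).$$
Hence $L+\varepsilon H+\frac{l}{\lambda m}A$ has volume at least $\vol(X,\gamma A)$ on $X_t$. Letting $\lambda\to\infty$ and then $\varepsilon\to 0$, we see that $L$ is big on $X_t$.

Taking $t$ very general, we find that $\pi_*\OO_\X(kL-A)\ne 0$ for some $k>0$. Pick a non-zero section of this sheaf and divide it by the largest possible power of $t$. Its divisor on $\X$ is then $kR$, with $R$ as required and $\delta=1/k$.
\end{proof}

\begin{prop}\label{p_ext}
Let $a\ge 1$ and $b\ge 0$, and let $s\in H^0(X,aK+bK_\F)$ be a non-zero section with divisor $D$. Assume that
\begin{enumerate}
\item $L=(a-1)K+bK_\F$ is big on $X$; and
\item there are a birational morphism $p\colon W\to X$ from a smooth projective variety and $\Q$-divisors $P$, $E$ on $W$ such that $p^*K_\F\sim_\Q P+E$, the divisor $P$ is nef, $p_*E\ge 0$, and $(W,\Xi)$ is klt, with $\Xi$ given by \eqref{e_Xi}.
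\end{enumerate}
Then $s$ is liftable.
\end{prop}

\begin{proof}
We shrink $\Delta$ freely. Let $L\sim_\Q\delta A+R$ be as in Lemma \ref{l_big}, and let $R_0=R|_X$. First choose a rational $\eta\in(0,1)$ such that $(W,\Xi+\eta p^*R_0)$ is klt. Then choose a rational $\varepsilon>0$ such that $\eta\delta A-(1-\eta)\varepsilon H$ is ample on $X$.

The divisor $\frac baP+\varepsilon p^*H$ is nef and big. Hence it is $\Q$-linearly equivalent to some $\Theta\ge 0$ such that $(W,\Xi+\eta p^*R_0+\Theta)$ is klt. Let
$$\Gamma=\Big(1-\frac1a\Big)D+p_*\Big(\frac baE+\Theta\Big)\ge 0.$$
Since $\frac baE+\Theta\sim_\Q p^*(\frac baK_\F+\varepsilon H)$, we have $\Gamma\sim_\Q L+\varepsilon H$ on $X$, and
$$p^*(K_X+\Gamma+\eta R_0-D)=K_W+\Xi+\eta p^*R_0+\Theta.$$
Thus $(X,\Gamma+\eta R_0-D)$ is klt.

Choose $m$ sufficiently divisible, so that $m\varepsilon$ is an integer and $m\Gamma$ is the divisor of a section $\sigma$ of $M=m(L+\varepsilon H)$. Apply Proposition \ref{p_lift} to $M$. The divisor of a lift of $\sigma^{k\lambda}u^k$, divided by $k\lambda m$, is a $\Q$-divisor $G_\lambda\ge 0$ such that
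$$G_\lambda\sim_\Q L+\varepsilon H+\frac l{\lambda m}A\qquad\text{and}\qquad G_\lambda|_X=\Gamma+\frac1{\lambda m}\ddiv u.$$
Here $l$ and $u$ do not depend on $\lambda$. Let
$$G=(1-\eta)G_\lambda+\eta R\qquad\text{and}\qquad C=\eta\delta A-(1-\eta)\Big(\varepsilon H+\frac l{\lambda m}A\Big).$$
Then $L\sim_\Q G+C$. If $\lambda$ is large, then $C$ is ample and $(X,G|_X-D)$ is klt. Since $s$ is a section of $K_X+L$, Theorem \ref{t_OT} shows that it is liftable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
The case $b=0$ is Siu's theorem \cite{siu02}. Let $b\ge 1$, and let $s$ be a non-zero section of $aK_X+bK_{\F_0}$ with divisor $D$. Then
$$(a-1)K_X+bK_{\F_0}\sim_\Q\Big(1-\frac1a\Big)D+\frac baK_{\F_0}$$
is big, which is condition (1) of Proposition \ref{p_ext}. Under any of the four assumptions of the theorem, $\F_0$ has a minimal model $Y$, by Proposition \ref{p_min}. Then Lemma \ref{l_klt} gives condition (2), with $P=p'^*K_{\F_Y}$. Thus $s$ is liftable.

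For the last assertion, fix an effective $\Q$-divisor $E\sim_\Q K_{\F_0}$ and a rational $c>0$ such that $(X,cE)$ is klt. If $b\le ca$, then condition (2) holds with $W=X$ and $P=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_main}]
By Lemma \ref{l_big}, every $\F_t$ is of general type. Theorem \ref{t_main}, applied at each point of $\Delta$, shows that $P_{a,b}(X_t,\F_t)$ is locally constant.
\end{proof}

\subsection{Some examples}
The three examples below prove the three parts of Theorem \ref{t_ex}. The first is based on Serre's ruled surface over an elliptic curve, which carries a nef curve with only constant sections in all its multiples. Foliations on $\mathbb P^1$-bundles which become vertical along a divisor are used for a different purpose in \cite{CMS26}.

\begin{ex}
Let $\Lambda\subseteq\C$ be a lattice and let $\sigma$ be its Weierstrass sigma function. For $\gamma\in\Lambda$, we have
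$$e_\gamma(z):=\frac{\sigma(z+\gamma)}{\sigma(z)}=\pm\exp\big(\eta(\gamma)(z+\gamma/2)\big),$$
where $\eta\colon\Lambda\to\C$ is the quasi-period homomorphism. By Legendre's relation, $\eta$ is not the restriction of a $\C$-linear map. Let $\X$ be the quotient of $\C\times\PP^1\times\PP^1\times\Delta$ by the action
$$\gamma\cdot(z,y,w,t)=(z+\gamma,\ y+t\eta(\gamma),\ e_\gamma(z)w,\ t).$$
It is the fibre product of the projectivisations of two vector bundles of rank two on $(\C/\Lambda)\times\Delta$. Thus it is a smooth projective family of threefolds.

Since $\partial_z\log e_\gamma=\eta(\gamma)$, the vector field
$$\partial=t\,\partial_z+\partial_y+yw\,\partial_w$$
is invariant. It defines a foliation $\F$ on $\X$, tangent to the fibres. It has no zeros outside the divisor $D=\{y=\infty\}$. In the coordinate $u=1/y$, we have
$$u\partial=tu\,\partial_z-u^3\partial_u+w\,\partial_w,$$
and the same formula holds near $w=\infty$, in the coordinate $1/w$, with the last sign changed. Hence $K_\F=D$. The singular locus is $\{y=\infty,\ w\in\{0,\infty\}\}$, and it meets each fibre in two curves.

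We check that $\F_t$ is canonical. Let $E$ be a divisor over $X_t$ with centre in the singular locus, say in $\{u=w=0\}$. Let $i=\ord_Eu>0$ and $j=\ord_Ew>0$. The function $f=w^i/u^j$ is a unit at a general point of $E$, and so is $u\partial f=(i+ju^2)f$. By \eqref{e_discr}, we get $a(E,\F_t)\ge 0$.

A section of $mK_{\F_t}$ is a $\Lambda$-invariant function $\sum_{i\le k}c_i(z)y^i$, with $k\le m$ and with entire coefficients $c_i$. If $t=0$, the coefficients are arbitrary constants, so $h^0(X_0,mK_{\F_0})=m+1$. Assume that $t\ne 0$, $k\ge 1$ and $c_k\neq 0$. Then $c_k$ is constant and
$$c_{k-1}(z+\gamma)-c_{k-1}(z)=-ktc_k\,\eta(\gamma).$$
The derivative of $c_{k-1}$ is periodic, hence constant. So $\eta$ is $\C$-linear, a contradiction. Therefore $h^0(X_t,mK_{\F_t})=1$.

To obtain rank $r$ and corank $q$, take abelian varieties $A_1$ and $A_2$ of dimensions $r-1$ and $q-2$, and consider the foliation $T_\F\oplus T_{A_1}$ on $\X\times A_1\times A_2$. The plurigenera do not change. Applying \eqref{e_discr} to $f$, together with local coordinates on $A_1$, shows that the singularities are still canonical.
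\end{ex}

In the second example, the canonical models of the foliations have non-rational singularities, whose geometric genus jumps.

\begin{ex}
Let $Z$ be a smooth plane cubic and let $N=\OO_Z(1)$. Let $(N_t)_{t\in\Delta}$ be a family of line bundles on $Z$ such that $N_t\simeq N$ exactly when $t=0$. Let $\Sigma$ be the minimal resolution of the cone over $Z$ in $\PP^3$, with its ruling $\nu\colon\Sigma\to Z$. If $Z_\infty$ is a hyperplane section which misses the vertex, then $\Sigma\setminus Z_\infty$ is the total space of $N^{-1}$.

The line bundle $\mathcal L_t=\OO_\Sigma(Z_\infty)\otimes\nu^*N_t$ is globally generated, and $H^1(\Sigma,\mathcal L_t^2)=0$. After shrinking $\Delta$, we find a family of smooth curves in $|\mathcal L_t^2|$, and hence a smooth family of double covers $\Sigma_t\to\Sigma$. Composing with a finite projection of the cone, we obtain morphisms $\rho'_t\colon\Sigma_t\to\PP^2$. The sheaf $R^1\rho'_{t*}\OO_{\Sigma_t}$ is supported at the image $x$ of the vertex, and its length is
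$$\ell_t=\sum_{j\ge 0}\big(h^1(Z,N^j)+h^1(Z,N^j\otimes N_t^{-1})\big)=
\begin{cases}5&\text{if }t=0,\\ 4&\text{if }t\ne 0.\end{cases}$$

Fix a finite morphism $\theta\colon\PP^2\times\PP^{q-2}\to\PP^q$, and let
$$\rho_t=\theta\circ(\rho'_t\times\mathrm{id})\colon V_t=\Sigma_t\times\PP^{q-2}\longrightarrow\PP^q.$$
Then $R^i\rho_{t*}\OO_{V_t}=0$ for $i\ge 2$. The sheaf $R^1\rho_{t*}\OO_{V_t}$ has a filtration with $\ell_t$ quotients, all isomorphic to $\mathcal G=\theta_*\OO_{\{x\}\times\PP^{q-2}}$.

Iterating Kodaira's construction \cite[\S 2.D]{HM98} gives a smooth projective variety $B$ of dimension $q$ and a smooth family $\mathcal C\to B$ of curves of genus at least two, with finite moduli map. The relative dualising sheaf of the universal stable curve is nef, and it is big on every subvariety not contained in the boundary \cite{keel99}. Hence $\omega=\omega_{\mathcal C/B}$ is ample.

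Choose a finite morphism $B\to\PP^q$ and compose it with a general automorphism of $\PP^q$. Then $B_t=B\times_{\PP^q}V_t$ is connected \cite{FH79}, and $B_0$ is smooth of dimension $q$ \cite{kleiman74}. After shrinking $\Delta$, the $B_t$ form a smooth family. Let
$$X_t=\mathcal C\times_{\PP^q}V_t,$$
and let $\F_t$ be induced by the smooth morphism $X_t\to B_t$. The projection $g_t\colon X_t\to\mathcal C$ is generically finite, so $K_{\F_t}=g_t^*\omega$ is nef and big.

The morphism $\psi\colon\mathcal C\to\PP^q$ is flat, and so $R^ig_{t*}\OO_{X_t}=\psi^*R^i\rho_{t*}\OO_{V_t}$. For large $m$, Serre vanishing and the Leray spectral sequence give
$$h^0(X_t,mK_{\F_t})=\chi(X_t,mK_{\F_t})+\ell_t\,Q(m),$$
where $Q(m)=\chi(\mathcal C,\omega^m\otimes\psi^*\mathcal G)$ is the Hilbert polynomial of a sheaf with support of dimension $q-1$. The Euler characteristic is independent of $t$, and $\ell_0-\ell_t=1$ for $t\neq 0$. This proves Theorem \ref{t_ex}(2) for $r=1$. In general, consider the foliation $T_{\F_t}\oplus T_W$ on $X_t\times W$, where $W$ is a smooth projective variety of dimension $r-1$ with ample canonical divisor.
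\end{ex}

The last example degenerates the Gauss--Manin connection of a family of abelian surfaces to its Higgs field.

\begin{ex}
Let $\Lambda\subseteq M_2(\mathbb R)$ be a maximal order in an indefinite quaternion division algebra over $\Q$. Let $\Gamma$ be a torsion-free subgroup of finite index of its group of units of norm one. Then $B=\mathbb H/\Gamma$ is a compact curve of genus at least two, and the factor of automorphy $c\tau+d$ defines a line bundle $\vartheta$ with $2\vartheta=K_B$. Let a matrix in $\Lambda$ with columns $m_1,m_2$, and a matrix $\gamma\in\Gamma$ with second row $(c,d)$, act on $(\tau,z,y)\in\mathbb H\times\C^2\times\C^2$ by
\begin{align*}
(\tau,z,y)&\mapsto(\tau,\ z+m_1\tau+m_2,\ y+tm_1),\\
(\tau,z,y)&\mapsto\Big(\gamma\tau,\ \frac z{c\tau+d},\ (c\tau+d)y-tcz\Big).
\end{align*}
On $(\tau,z)$, this is the usual action of $\Lambda\rtimes\Gamma$, whose quotient is a projective family of abelian surfaces $\mathcal A\to B$. For $t\ne 0$, the formulas give its prolongation to $y=t\,dz/d\tau$. Hence they define an action for every $t$.

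Compactify the $y$-plane to $\PP^2$, pass to the quotient, and take the product with an abelian surface with linear coordinates $\zeta_1,\zeta_2$. We obtain a smooth projective family of sevenfolds $X_t\to B$. Let $D$ be the divisor at infinity. Choose $1$-forms $f_1d\tau$ and $f_2d\tau$ on $B$ without common zeros, and let
$$\partial=t\,\partial_\tau+y_1\partial_{z_1}+y_2\partial_{z_2}+f_1(\tau)\partial_{\zeta_1}+f_2(\tau)\partial_{\zeta_2}.$$
The formulas above show that $d\tau\otimes\partial$ is invariant. It has a simple pole along $D$, and after this pole is cleared it has no zeros. Thus it defines a family of regular foliations by curves. Omitting pull-backs from $B$, we have
$$K_{\F_t}=K_B+D\qquad\text{and}\qquad K_{X_t}=K_B-3D.$$

Let $b>3a>0$. The sections of $aK_{X_t}+bK_{\F_t}=(a+b)K_B+(b-3a)D$ are polynomials in $y$ of degree at most $b-3a$. For $t=0$, we get
$$P_{a,b}(X_0,\F_0)=\sum_{i=0}^{b-3a}(i+1)\,h^0(B,(a+b)K_B-i\vartheta).$$
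Now let $t\neq 0$ and fix $\tau$. Let $\Phi_k$ and $\Phi_{k-1}$ be the two top homogeneous parts in $y$ of a non-zero $\Lambda$-invariant polynomial. Then $\Phi_k$ does not depend on $z$. For each period $\omega=m_1\tau+m_2$, we have
$$\Phi_{k-1}(z+\omega,y)-\Phi_{k-1}(z,y)=-t\,\nabla_{m_1}\Phi_k(y),\qquad m_1=\frac{\omega-\bar\omega}{\tau-\bar\tau},$$
where $\nabla$ denotes the directional derivative in $y$. The $z$-derivatives of $\Phi_{k-1}$ are periodic, so the left hand side is $\C$-linear in $\omega$. This forces $\nabla_{\bar\omega}\Phi_k=0$ for all $\omega$, that is, $k=0$. Hence
$$P_{a,b}(X_t,\F_t)=h^0(B,(a+b)K_B).$$
The term $i=1$ in the sum above is positive by Riemann--Roch, and so $P_{a,b}(X_0,\F_0)>P_{a,b}(X_t,\F_t)$.
\end{ex}

\end{document}
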